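\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exact Conditions and Optimal Rates for Pilot Decontamination Based on Covariance Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a massive MIMO base station can remove pilot contamination from its channel estimates by using uplink data and channel covariance matrices. The numbers of antennas and of data symbols grow at an arbitrary relative speed. Yin et al.\ proved that decontamination is possible if the covariances have bounded norm and the desired channel is the strongest after a spatial filter. We show that neither requirement is needed. For every finite constellation, decontamination is possible if and only if an explicit divergence between the desired channel and each pilot-sharing channel tends to infinity. The error then has the same order as with known data. For general symbols we give an estimator whose error is optimal in order for Gaussian data, with two users or with well-conditioned covariances. For a uniform linear array, the only obstruction is a pilot-sharing user with the same path loss and the same angular density.
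\end{abstract}

\section{Introduction}

Pilot reuse prevents a massive MIMO base station from separating the channel of its own user from those of users in other cells by training alone \cite{marzetta}. Two remedies are classical. One relies on disjoint angular supports \cite{yin13}. The other relies on a power gap, which is visible in the eigenvectors of the received data \cite{ngo,mueller}.

Yin, Cottatellucci, Gesbert, M\"uller and He \cite{yin16} combined the two. Their main theorem shows that the normalized estimation error vanishes as the number $M$ of antennas and the number $C$ of data symbols grow. It assumes one user per cell, covariances of bounded spectral norm, and a desired channel that dominates every interferer after a particular spatial filter. It gives neither a rate nor a converse.

Several other works are closely related. Bj\"ornson, Hoydis and Sanguinetti \cite{bhs} showed that asymptotically linearly independent covariances yield unbounded spectral efficiency at a fixed block length, although the channel estimates stay contaminated. Neumann, Joham and Utschick \cite{neumann} derived blind and semi-blind estimators for uncorrelated fading, in which users are recognized by their path losses. Independent component analysis was applied to decontamination in \cite{amiri}. Noise-free identifiability from the sparsity pattern of a cell-free network is studied in \cite{gholami,forsch}, and Cram\'er--Rao bounds for a single cell in \cite{zhang}. We know of no later theorem that weakens the hypotheses of \cite{yin16} for general covariances, and of no exact condition.

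In this paper we show that what matters is whether the users are statistically distinguishable, regardless of which one is stronger. Our contributions are as follows.
\begin{itemize}
\item We give an estimator with an explicit error bound that needs neither bounded norms nor a power ordering (Theorem~\ref{th:up}). We prove a lower bound of the same form for all estimators under Gaussian data (Theorem~\ref{th:low}). The two match for two cells with one user each, and for any number of cells with well-conditioned covariances.
\item We extend the convergence result to several users per cell, with a separation condition on the pilot-sharing users only (Theorem~\ref{th:multi}).
\item For finite constellations we give a necessary and sufficient condition, for any numbers of cells and users and arbitrary covariances with fixed path losses (Theorem~\ref{th:finite}). For Gaussian data and three cells, we show that no pairwise condition of this kind can be exact in general (Proposition~\ref{pr:ex}).
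\item We give a closed-form estimator that attains the error $O(1/M+1/C)$ under a condition implied by that of \cite{yin16} (Theorem~\ref{th:poly}).
\end{itemize}

Some of our tools come from blind source separation. Separating sources through their different covariances goes back at least to \cite{sobi}, and traces such as $\tr(R_k^{-1}R_l)$ govern the Cram\'er--Rao bounds of \cite{yeredor}. Here the channels play the role of the sources and the antennas that of time. Identifiability of finite-alphabet mixtures up to symmetries is known from \cite{talwar,behr}. The noise splitting used below is a standard device \cite{fission}, as is the two-point method for lower bounds \cite{tsybakov}.

Section~\ref{s:model} gives the model and Section~\ref{s:ca} recalls the result of \cite{yin16}. Section~\ref{s:cm} treats general symbols, Section~\ref{s:finite} finite constellations, and Section~\ref{s:poly} the closed-form estimator. Examples and conclusions follow, and the longer proofs are in the appendix.

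We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Eigenvalues $\lambda_i$ and singular values $\varsigma_i$ are in non-increasing order, and $\|A\|_{(r)}^2\triangleq\sum_{i>r}\varsigma_i(A)^2$. The pseudoinverse is $A^\dagger$, the $k$-th unit vector is $e_k$, and $\TV$ is the total variation distance between laws. The symbols $O_P$ and $o_P$ denote orders in probability, in norm for matrices.

\section{Signal and Channel Models}\label{s:model}

We use the model of \cite{yin16}, seen from one base station. There are $L\ge2$ cells with $K$ users each, numbered $1,\dots,n$ with $n=KL$. The columns $h_k\sim\CN(0,R_k)$ of the $M\times n$ channel matrix $H$ are independent. The received pilots and data are
\begin{equation}
Y=HS+N,\qquad W=HX+Z .
\end{equation}
The rows $s_k^T$ of $S\in\mathbb C^{n\times\tau}$ have squared norm $\tau$. They are orthogonal within a cell and reused in every cell. We write $l\sim k$ if $l\ne k$ and $s_l=s_k$. The entries of $X\in\mathbb C^{n\times C}$ are i.i.d.\ with mean zero and variance one. The entries of $N$ and $Z$ are i.i.d.\ $\CN(0,\sigma^2)$, and $H,X,N,Z$ are independent.

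We let $M\to\infty$ and $C=C(M)\to\infty$, with $n$, $\tau$, $\sigma^2$ and the symbol law fixed. An estimator is a possibly randomized function of $(Y,W)$, and may depend on the statistics above. For the desired user $j$ let
\[
\err(\hat h)\triangleq\|\hat h-h_j\|^2/\|h_j\|^2 .
\]
User $j$ is \emph{decontaminable} if some estimator has $\err(\hat h)\to0$ in probability. We use three conditions, each for all $k$, all large $M$ and some constant $\zeta$:
\[
\text{C0: } M/\zeta\le\tr R_k\le\zeta M,\qquad
\text{C1: } \|R_k\|\le\zeta,\qquad
\text{C2: } \sum_{i\ge n}\lambda_i(R_k)\ge M/\zeta .
\]
Condition C0 expresses fixed path losses and holds in the multipath model of \cite{yin16}. \emph{It is assumed throughout, except in Sections~\ref{s:ca} and \ref{s:poly}.} Condition C1 is the norm bound of \cite{yin16}. Condition C2 only excludes channels whose energy is concentrated in $n-1$ directions. Given C0, it follows from $\|R_k\|=o(M)$, and hence from C1.

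Our benchmark is a receiver that knows all data symbols. Define
\begin{equation}
\eps\triangleq\frac{\sigma^2}{C},\quad B_k\triangleq R_k+\eps I,\quad \Pi\triangleq R_jB_j^{-1},\quad
h^\circ\triangleq\Pi WX^\dagger e_j,\quad \nu\triangleq\frac{\eps\tr\Pi}{\tr R_j}.
\end{equation}
We always have $\nu=O(1/C)$, and $\nu\asymp1/C$ under C1. The next two lemmas are proved in Appendix~\ref{a:basic}.

\begin{lemma}\label{l:gauss}
\begin{enumerate}
\item[(a)] If $g\sim\CN(m,\Sigma)$ with $\Sigma\ne0$, then $\Pb(\|g\|^2\le t\tr\Sigma)\le et$ for $t>0$.
\item[(b)] If $g\sim\CN(0,\Sigma)$ and $g'\sim\CN(0,\Sigma')$ are independent, then $\E|g^H\Psi g'|^2=\|\Sigma^{1/2}\Psi\Sigma'^{1/2}\|_F^2$ and $\E|g^H\Psi g-\tr\Psi\Sigma|^2=\|\Sigma^{1/2}\Psi\Sigma^{1/2}\|_F^2$.
\item[(c)] If $\Sigma\succ0$, then $\TV(\CN(0,\Sigma),\CN(0,\Sigma'))\le2\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_F$.
\end{enumerate}
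\end{lemma}

By (a) and Markov's inequality, both $\|h_j\|^2/M$ and its inverse are $O_P(1)$.

\begin{lemma}\label{l:oracle}
We have $\err(h^\circ)=O_P(\nu)$, and every estimator satisfies $\Pb(\|\hat h-h_j\|^2\le tM\nu)\le O(t)+o(1)$. Under C1, $\err(h^\circ)=(1+o_P(1))\nu$, and every estimator satisfies $\err(\hat h)\ge(1-o_P(1))\nu$.
\end{lemma}

\section{Covariance-Aided Amplitude Based Projection}\label{s:ca}

Let $K=1$. The estimator of \cite{yin16} applies the filter $\Xi=(\sum_lR_l+\sigma^2I)^{-1}R_j$ to $W$, extracts the dominant left singular vector, undoes the filter, and fixes the scale with the pilot. Put $\alpha_l=\lim M^{-1}\tr(\Xi R_l\Xi^H)$. Theorem~1 of \cite{yin16} states that the error vanishes if C1 holds and
\begin{equation}\label{e:old}
\alpha_j>\alpha_l\quad\text{for all }l\ne j .
\end{equation}
Its proof also assumes that the inverse filter has bounded norm.

Under C1, $|\tr(\Xi(R_j-R_l)\Xi^H)|\le\zeta^2\sigma^{-4}\sqrt M\,\|R_j-R_l\|_F$. With the convention $R_0=0$, condition \eqref{e:old} therefore implies
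\begin{equation}\label{e:sep}
\liminf_{M\to\infty}\frac1M\|R_j-R_l\|_F^2>0\quad\text{for all }l\in\{0,\dots,L\}\setminus\{j\}.
\end{equation}
We shall see that \eqref{e:sep} is sufficient, and that it is still far from necessary.

\section{Covariance Matching Estimation}\label{s:cm}

The data reveal $H$ approximately, up to a unitary $n\times n$ factor. We choose this factor so that the recovered channels have the prescribed covariances and reproduce the pilot signal. In this section the symbols have a finite fourth moment.

The accuracy depends on the following quantities:
\begin{align}
\Omega_{kl}(b,a)&\triangleq B_k^{-1/2}(bR_k-aR_l)B_l^{-1/2},\\
D_{kl}^{(r)}&\triangleq\min_{a,b\ge0,\ a+b=1}\Big\{C(a-b)^2+\|\Omega_{kl}(b,a)\|_{(r)}^2\Big\},\label{e:D}\\
\rho^{(r)}&\triangleq\frac1M+\sum_{l\sim j}\frac1{1+D_{jl}^{(r)}}.
\end{align}
In \eqref{e:D}, the first term is the information carried by the known power of the symbols. The second is the information carried by the covariances, after the $r$ most informative directions are discarded. Note that $D_{kl}^{(r)}=D_{lk}^{(r)}$.

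\subsection{The estimator}

We first define some objects that depend only on the covariances. For $m\ne k$ let
\[
\theta_{mk}\triangleq\lambda_{n-1}(B_k^{-1/2}R_mB_k^{-1/2}),
\]
and let $E_{mk}$ be $B_k^{-1/2}$ times the $n-1$ leading orthonormal eigenvectors of this matrix. Then $E_{mk}^HB_kE_{mk}=I$ and $E_{mk}^HR_mE_{mk}\succeq\theta_{mk}I$.

Let the columns of $O$ be an orthonormal basis of the common null space of all $E_{mk}^HB_k$. Its codimension $q$ is at most $n^3$. Put $\tilde R_k=O^HR_kO$ and $\tilde B_k=O^HB_kO$, and define $\tilde\Omega_{kl}$ from these matrices. By construction,
\begin{equation}\label{e:dom}
\tilde R_m\preceq\theta_{mk}\tilde B_k,\qquad \tilde B_m\preceq(1+\theta_{mk})\tilde B_k .
\end{equation}
The matrices $Q_k=B_k^{1/2}O\tilde B_k^{-1/2}$ have orthonormal columns, and $\tilde\Omega_{kl}=Q_k^H\Omega_{kl}Q_l$. Hence, for any subspace of codimension $q$,
\begin{equation}\label{e:comp}
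\|\Omega_{kl}(b,a)\|_{(r+2q)}\le\|\tilde\Omega_{kl}(b,a)\|_{(r)} .
\end{equation}
Let $\mathcal V$ be the complex span of the $n^3$ matrices $O\tilde B_k^{-1}\tilde R_m\tilde B_l^{-1}O^H$.

Now draw an independent matrix $Z'$ with the law of $Z$. Let $V\in\mathbb C^{C\times n}$ hold the $n$ leading right singular vectors of $W+Z'$, and set $G=(W-Z')V/\sqrt C$. For an invertible $n\times n$ matrix $A$ define
\[
F_A=GA^{-1},\qquad \Phi_A(\Psi)=A^{-H}\big(G^H\Psi G-2\eps(\tr\Psi)I\big)A^{-1},\qquad \Lambda(\Psi)=\diag(\tr\Psi R_k)_{k}.
\]
The \emph{mismatch} $\kappa(A)$ is the least $\kappa$ such that, for all $k,l$, all $m\ne k$, all $\Psi\in\mathcal V$ and all $t\in\mathbb C^n$,
\begin{subequations}
\begin{align}
\|AA^H-I\|&\le\kappa\,(C^{-1/2}+M^{-1}),\label{t1}\\
\big|[\Phi_A(\Psi)-\Lambda(\Psi)]_{kl}\big|&\le\kappa\,\|B_k^{1/2}\Psi B_l^{1/2}\|_F,\label{t2}\\
\|E_{mk}^HF_Ae_k\|&\le\kappa,\label{t3}\\
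\sqrt{\theta_{mk}}\,|t_m|&\le\kappa\,(\|E_{mk}^HF_At\|+\|t\|),\label{t4}\\
\|F_A^HY-\Phi_A(I)S\|&\le\kappa\sqrt M.\label{t5}
\end{align}
\end{subequations}
Test \eqref{t1} checks the symbol powers, \eqref{t2} the covariances, and \eqref{t5} the pilots. Tests \eqref{t3} and \eqref{t4} handle directions in which one user is much stronger than another.

\begin{algorithm}[h]
\caption{Covariance Matching (CM)}
\begin{algorithmic}[1]
\STATE Compute $V$ and $G$.
\STATE Find $A$ minimizing $\kappa(A)$ among matrices with singular values in $[1/2,2]$.
\STATE Output $\hat h^{\rm CM}=\Pi WVA^{-1}e_j/\sqrt C$.
\end{algorithmic}
\end{algorithm}

There is no tuning parameter. Step~2 is not convex. However, once $G$ and the quadratic forms in the tests are computed, its size depends only on $n$.

\subsection{Asymptotic performance of the CM estimator}

\begin{theorem}\label{th:up}
Let $K=1$ and assume C2. Then $\|\hat h^{\rm CM}-h^\circ\|^2=O_P(M\rho^{(2L-4)})$, and consequently
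\[
\err(\hat h^{\rm CM})=O_P\big(\nu+\rho^{(2L-4)}\big).
\]
In particular, the error vanishes if $D_{jl}^{(2L-4)}\to\infty$ for every $l\ne j$.
\end{theorem}

\begin{proof}
The proof has three parts. The true factor has bounded mismatch; two factors with bounded mismatch are close; and this closeness carries over to the channel estimate. The first two parts hold for every $K$ and are proved in Appendices~\ref{a:true} and \ref{a:rigid}. Put $A_0=XV/\sqrt C$ and $P^\perp=I-X^\dagger X$.

\begin{lemma}\label{l:true}
Under C2, $\kappa(A_0)=O_P(1)$, $\Phi_{A_0}(I)^{-1}=O_P(1/M)$ and $P^\perp V=O_P(M^{-1/2})$.
\end{lemma}

\begin{lemma}\label{l:rigid}
Let $A_0$ and $A$ have singular values in $[1/2,2]$ and mismatch at most $\kappa_0$, and let $T=A_0A^{-1}$. For $k\ne l$ there are numbers $t_{kl},u_{kl}\in[0,4]$ such that
\begin{equation}\label{e:tu}
\begin{gathered}
|T_{kl}|\le t_{kl}+O(M^{-1/2}),\qquad |t_{kl}-u_{kl}|=O(C^{-1/2}),\\
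t_{kl}^2\theta_{kl}+u_{kl}^2\theta_{lk}=O(1),\qquad \|\tilde\Omega_{kl}(t_{kl},u_{kl})\|_F=O(1).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{e:off}
|T_{kl}|^2=O\Big(\frac1M+\frac1{1+D_{kl}^{(2n-4)}}\Big).
\end{equation}
The constants depend only on $\kappa_0$ and $n$.
\end{lemma}

By Lemma~\ref{l:true}, $A_0$ is admissible in Step~2 with probability tending to one. So the minimizer $A$ has $\kappa(A)=O_P(1)$, and Lemma~\ref{l:rigid} applies. We have $F_A=F_{A_0}T$ and $\Phi_A=T^H\Phi_{A_0}T$. Comparing \eqref{t5} for $A$ and $A_0$ gives $\Phi_{A_0}(I)(T-I)S=O_P(\sqrt M)$. Multiplying by $\Phi_{A_0}(I)^{-1}$ on the left and by $s_j^*/\tau$ on the right, we get
\begin{equation}\label{e:pilot}
(T-I)\Big(e_j+\sum_{l\sim j}e_l\Big)=O_P(M^{-1/2}).
\end{equation}
For $K=1$, \eqref{e:off} bounds the off-diagonal entries in row $j$ and column $j$ of $T$. Row $j$ of \eqref{e:pilot} then bounds $T_{jj}-1$. Thus $\|(T-I)e_j\|^2=O_P(\rho^{(2L-4)})$.

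Finally, $W=WX^\dagger X+ZP^\perp$ gives
\[
\hat h^{\rm CM}-h^\circ=\Pi WX^\dagger(T-I)e_j+\Pi ZP^\perp VA^{-1}e_j/\sqrt C .
\]
Since $WX^\dagger=O_P(\sqrt M)$ and $\|Z\|_F=O_P(\sqrt{MC})$,
\begin{equation}\label{e:final}
\|\hat h^{\rm CM}-h^\circ\|=O_P\big(\sqrt M\,\|(T-I)e_j\|+1\big).
\end{equation}
Lemma~\ref{l:oracle} completes the proof.
\end{proof}

The next result shows that each of the three sources of error is unavoidable. They are the noise, the phase reference supplied by the pilot, and the mixing with a pilot-sharing user.

\begin{theorem}\label{th:low}
Let $K$ be arbitrary and let the symbols be $\CN(0,1)$. There is $c>0$ such that, for all large $M$, every estimator satisfies
\[
\Pb\big(\err(\hat h)\ge c\,(\nu+\rho^{(0)})\big)\ge1/4 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{a:low}.
\end{proof}

To compare with \eqref{e:sep}, write $2(bR_j-aR_l)=(R_j-R_l)+(b-a)(R_j+R_l)$. Under C1 we have $\|bR_j-aR_l\|_F^2=O(1+\|\Omega_{jl}(b,a)\|_{(r)}^2)$ for each fixed $r$. Therefore
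\begin{equation}\label{e:frob}
\|R_j-R_l\|_F^2=O\big((1+M/C)(1+D_{jl}^{(r)})\big).
\end{equation}
So under C1 it suffices that $\|R_j-R_l\|_F^2/(1+M/C)\to\infty$.

\begin{corollary}
Let $K=1$, assume C2, and let the symbols be $\CN(0,1)$. The optimal order of the error is $\nu+\rho^{(0)}$, and CM attains it, in each of these cases:
\begin{enumerate}
\item[(i)] $L=2$;
\item[(ii)] $B_j/\zeta\preceq B_l\preceq\zeta B_j$ for all $l$;
\item[(iii)] C1 and \eqref{e:sep} hold, in which case the order is $1/M+1/C$.
\end{enumerate}
In cases (i) and (ii), user $j$ is decontaminable if and only if $D_{jl}^{(0)}\to\infty$ for all $l\ne j$.
\end{corollary}
\begin{proof}
In (i), $2L-4=0$. In (ii), $\|\Omega_{jl}(b,a)\|\le\sqrt\zeta$, so $D_{jl}^{(0)}\le D_{jl}^{(r)}+r\zeta$. In (iii), use \eqref{e:frob} and $\nu\asymp1/C$.
\end{proof}

The constant can be optimal as well. Suppose that C1 holds, $C=o(M)$, and $\|bR_j-aR_l\|_F^2\ge M/\zeta$ for all $l\ne j$ and all $a,b\ge0$ with $a+b=1$. Then $\rho^{(2L-4)}=O(1/M)=o(\nu)$. Theorem~\ref{th:up} and Lemma~\ref{l:oracle} give $\err(\hat h^{\rm CM})=(1+o_P(1))\nu$, which cannot be improved even with known data.

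One would like to take $r=0$ in Theorem~\ref{th:up} for every $L$. This is false.

\begin{proposition}\label{pr:ex}
Let $K=1$, $j=1$, and let the symbols be $\CN(0,1)$.
\begin{enumerate}
\item[(a)] Let $L\ge3$, $R_1=\diag(0_{L-2},I)$ and $R_l=I$ for $l\ge2$. Then $D_{1l}^{(L-3)}\to\infty$ for all $l\ge2$, but user~1 is not decontaminable.
\item[(b)] Let $L=3$, $R_1=\diag(0,0,I)$ and $R_2=\diag(1,0,I)$. User~1 is decontaminable if $R_3=\diag(0,1,I)$, and is not if $R_3=R_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{a:ex}.
\end{proof}

By (a), at least $L-2$ directions must be discarded. The two pairs $(R_1,R_3)$ in (b) differ only by an exchange of two antennas. Hence, for Gaussian data, no unitarily invariant condition imposed on each pair $(R_j,R_l)$ separately is both necessary and sufficient, even under C1.

\subsection{Multiple users per cell}

The algorithm is unchanged for $K>1$. The pairwise condition also becomes exact if we ask that decontamination survive the loss of a bounded number of spatial dimensions, for instance through antenna failures or null steering.

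\begin{theorem}\label{th:multi}
Let $K$ be arbitrary.
\begin{enumerate}
\item[(a)] Under C2, if $D_{jl}^{(2n^3)}\to\infty$ for every $l\sim j$, then $\err(\hat h^{\rm CM})\to0$ in probability.
\item[(b)] Let the symbols be $\CN(0,1)$ and $\|R_k\|=o(M)$ for all $k$. User $j$ is decontaminable after every projection of the array output onto deterministic subspaces of bounded codimension if and only if $D_{jl}^{(r)}\to\infty$ for every fixed $r$ and every $l\sim j$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{a:multi}.
\end{proof}

\section{Finite Constellations}\label{s:finite}

With a finite constellation, the unitary ambiguity reduces to a permutation, and the problem has a complete answer. Define
\[
J_{jl}\triangleq\|\Omega_{jl}(1,1)\|_F^2=\tr\big(B_j^{-1}B_l+B_l^{-1}B_j-2I\big).
\]
This is the symmetrized Kullback--Leibler divergence between $\CN(0,B_j)$ and $\CN(0,B_l)$. Its role below is that of the classical Feldman--H\'ajek criterion for the singularity of Gaussian measures.

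\begin{theorem}\label{th:finite}
Let $K$ and $L$ be arbitrary, and assume only C0. If the symbols take finitely many values, then user $j$ is decontaminable if and only if
\begin{equation}\label{e:J}
J_{jl}\to\infty\quad\text{for every }l\sim j .
\end{equation}
In that case some estimator has error $O_P(\nu)$, and error $(1+o_P(1))\nu$ if C1 also holds. Condition \eqref{e:J} is necessary for every symbol law.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:finite}.
\end{proof}

By Lemma~\ref{l:oracle}, these errors are optimal even for a receiver that knows the data. The theorem allows rank-one and collinear channels, and $C$ may grow arbitrarily slowly or quickly.

\section{A Low-Complexity Alternative}\label{s:poly}

Let $K=1$, with common pilot $s$. Under \eqref{e:sep} no search is needed. For $l\in\{0,\dots,L\}\setminus\{j\}$ define
\[
\Psi_l=\frac{R_j-R_l}{\|R_j-R_l\|_F^2},\qquad \Gamma_l=\frac1CW^H\Psi_lW-\tr(\Psi_lR_l)\,I_C .
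\]
The \emph{polynomial filter} estimate, with the product taken in any order, is
\[
\hat h^{\rm PF}=\frac{1}{\tau C\tr R_j}\,W\Big(\prod_l\Gamma_l\Big)W^HYs^* .
\]
It is computed by matrix--vector products in $O(L(MC+M^2))$ operations per block.

\begin{theorem}\label{th:poly}
Assume only C1 and \eqref{e:sep}. Then $\err(\hat h^{\rm PF})\to0$ in probability. If the symbols have a finite fourth moment, then $\err(\hat h^{\rm PF})=O_P(1/M+1/C)$.
\end{theorem}
\begin{proof}
Let $\eta=M^{-1/2}+C^{-1/2}+\|XX^H/C-I\|$. It tends to zero by the law of large numbers, and it is $O_P(M^{-1/2}+C^{-1/2})$ with a fourth moment. The rows $q_k$ of $Q=(XX^H)^{-1/2}X$ are orthonormal. Since $\|Z\|=O_P(\sqrt M+\sqrt C)$, we have $W/\sqrt C=HQ+O_P(\eta\sqrt M)$.

We have $\|\Psi_l\|=O(1/M)$, and Lemma~\ref{l:gauss}(b) gives $H^H\Psi_lH=\Lambda(\Psi_l)+O_P(M^{-1/2})$. So, up to $O_P(\eta)$, $\Gamma_l$ multiplies $q_k^H$ by $\tr\Psi_l(R_k-R_l)$. It acts on the orthogonal complement of these vectors by the same formula with $k=0$. These factors are bounded, equal $1$ for $k=j$, and equal $0$ for $k=l$. Hence $\prod_l\Gamma_l=q_j^Hq_j+O_P(\eta)$, and
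\[
\frac1CW\Big(\prod_l\Gamma_l\Big)W^H=h_jh_j^H+O_P(\eta M).
\]
Also $h_j^HYs^*/\tau=\tr R_j+O_P(\sqrt M)$, and $\tr R_j\ge\|R_j\|_F^2/\zeta$ is of order $M$. Thus $\hat h^{\rm PF}=h_j+O_P(\eta\sqrt M)$.
\end{proof}

Since \eqref{e:old} implies \eqref{e:sep}, this theorem covers every configuration of \cite[Theorem~1]{yin16}, including interferers of vanishing power. It needs no bound on an inverse filter.

\section{Examples}

Consider a uniform linear array with spacing $d$ of at most half the wavelength $\lambda$. Let user $k$ have path-loss coefficient $\beta_k>0$ and an arbitrary fixed density $p_k$ of angles of arrival, so that
\[
[R_k]_{m,m'}=\beta_k^2\int_0^\pi e^{-2\pi i(m-m')(d/\lambda)\cos\vartheta}\,p_k(\vartheta)\,d\vartheta .
\]
Condition C1 may fail here, for instance if the angular support reaches the axis of the array.

\begin{corollary}\label{c:ula}
For any $K$, $L$ and any symbol law with a finite fourth moment, user $j$ is decontaminable if and only if no $l\sim j$ has both $\beta_l=\beta_j$ and $p_l=p_j$ almost everywhere. In that case the CM estimator has vanishing error.
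\end{corollary}
\begin{proof}
See Appendix~\ref{a:ula}.
\end{proof}

As a second example, let $K=1$, $L=2$, $R_1=I$ and $R_2=(1+\delta)I$, with $0<\delta=\delta(M)\le1$. For $j=1$, condition \eqref{e:old} fails, and so does the linear independence condition of \cite{bhs}. Direct computation gives $D_{12}^{(0)}\asymp\delta^2\min(M,C)$ and $J_{12}\asymp\delta^2M$. With Gaussian data, the optimal error is therefore of order $1/(1+\delta^2\min(M,C))$. With QPSK data, decontamination is possible exactly when $\delta^2M\to\infty$, and the optimal error is then $(1+o_P(1))\sigma^2/C$. The threshold thus depends on the symbol law.

\section{Conclusions}

For finite constellations, pilot contamination can be removed exactly when the desired channel is asymptotically distinguishable from each channel that shares its pilot. For Gaussian data with one user per cell, we found the optimal error order for two cells and for well-conditioned covariances. One case is left open: Gaussian data and at least three users, when only a bounded number of directions separates two pilot-sharing users. Proposition~\ref{pr:ex} shows that an exact condition for that case must involve several covariances jointly.

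\appendix

\subsection{Proofs of Lemmas \ref{l:gauss} and \ref{l:oracle}}\label{a:basic}

For Lemma~\ref{l:gauss}(a), note that $\E e^{-s\|g\|^2}\le\det(I+s\Sigma)^{-1}\le(s\tr\Sigma)^{-1}$, and apply Markov's inequality with $s=1/(t\tr\Sigma)$. Part (b) is the Gaussian fourth-moment formula. For (c), let $\mu_i$ be the eigenvalues of the matrix on the right. We may assume $\sum\mu_i^2\le1/4$. The Kullback--Leibler divergence is then $\sum(\mu_i-\log(1+\mu_i))\le\sum\mu_i^2$, and Pinsker's inequality applies.

For Lemma~\ref{l:oracle}, condition on $X$. Then $WX^\dagger e_j$ is $h_j$ plus white noise of variance $(1+o_P(1))\eps$. So $h^\circ-h_j$ is centered Gaussian, with covariance $\eps\Pi$ up to a factor $1+o_P(1)$ in the semidefinite order. This gives $\err(h^\circ)=O_P(\nu)$.

Next condition on $X,Y,W$ and all other channels. Then $h_j$ is Gaussian with covariance $R_j(I+\gamma R_j)^{-1}$, where $\gamma=(\tau+\|e_j^TX\|^2)/\sigma^2$. This is again $\eps\Pi$ up to a factor $1+o_P(1)$, and Lemma~\ref{l:gauss}(a) gives the lower bound.

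Finally, for $g\sim\CN(m,\Sigma)$ the variance of $\|g\|^2$ is at most $2\|\Sigma\|\,\E\|g\|^2$. Under C1, $\tr\Pi/\|\Pi\|$ and $\tr R_j/\|R_j\|$ tend to infinity. Chebyshev's inequality gives the last two assertions.

\subsection{Proof of Lemma \ref{l:true}}\label{a:true}

Condition on the channels other than $h_k$, and project $h_k$ off their span. The covariance of the projection has trace at least $\sum_{i\ge n}\lambda_i(R_k)\ge M/\zeta$. By Lemma~\ref{l:gauss}(a), applied for each $k$, $(H^HH)^{-1}=O_P(1/M)$. Also $H=O_P(\sqrt M)$ and $XX^H/C=I+O_P(C^{-1/2})$.

The matrices $Z_\pm=Z\pm Z'$ are independent, with entries of variance $2\sigma^2$. Write
\[
(W+Z')^H(W+Z')-2\sigma^2MI=X^HH^HHX+\Upsilon .
\]
Second moments give
\[
\|\Upsilon\|\le2\|X\|\,\|H^HZ_+\|_F+\|Z_+^HZ_+-2\sigma^2MI\|_F=O_P(C\sqrt M).
\]
Let $\Sigma$ be the diagonal matrix of the $n$ leading eigenvalues of the left side. By Weyl's inequality, $\Sigma^{-1}=O_P(1/(MC))$. Since $P^\perp V\Sigma=P^\perp\Upsilon V$, we get $P^\perp V=O_P(M^{-1/2})$.

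The projections $VV^H$ and $X^\dagger X$ have equal rank, so $\|(I-VV^H)X^\dagger X\|=\|P^\perp V\|$. Hence
\[
XX^H/C-A_0A_0^H=X(I-VV^H)X^H/C=O_P(1/M).
\]
This proves \eqref{t1}, and $\|A_0^{-1}\|\le2$ with probability tending to one.

We have $G=HA_0+N'$, where $N'=Z_-V/\sqrt C$ has i.i.d.\ $\CN(0,2\eps)$ entries and is independent of $(H,Y,A_0)$. Thus $F_{A_0}=H+N'A_0^{-1}$ and
\begin{equation}\label{e:exp}
\Phi_{A_0}(\Psi)=H^H\Psi H+H^H\Psi N'A_0^{-1}+A_0^{-H}N'^H\Psi H+A_0^{-H}\big(N'^H\Psi N'-2\eps(\tr\Psi)I\big)A_0^{-1}.
\end{equation}
Entry $(k,l)$ of $\Phi_{A_0}(\Psi)-\Lambda(\Psi)$ is a combination, with bounded coefficients, of a bounded number of centered forms as in Lemma~\ref{l:gauss}(b). In each form, the left covariance is $\preceq2B_k$ and the right covariance is $\preceq2B_l$. So the entry is $O_P(\|B_k^{1/2}\Psi B_l^{1/2}\|_F)$. Apply this to a basis of $\mathcal V$ that is orthonormal for this norm. Since $\dim\mathcal V\le n^3$, Cauchy--Schwarz gives \eqref{t2}.

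Taking $\Psi=I$ in \eqref{e:exp} gives $\Phi_{A_0}(I)=H^HH+O_P(\sqrt M)$, so its inverse is $O_P(1/M)$. Likewise $F_{A_0}^HY=H^HHS+O_P(\sqrt M)$, which proves \eqref{t5}.

Since $E_{mk}^HB_kE_{mk}=I$, both $E_{mk}^Hh_k$ and $E_{mk}^HN'$ are $O_P(1)$. This proves \eqref{t3}. The vector $E_{mk}^Hh_m\in\mathbb C^{n-1}$ has covariance $\succeq\theta_{mk}I$. It is independent of the $n-2$ vectors $E_{mk}^Hh_i$ with $i\ne m,k$. By Lemma~\ref{l:gauss}(a), $\sqrt{\theta_{mk}}$ is at most $O_P(1)$ times its distance from their span. So, uniformly in $t$,
\[
\sqrt{\theta_{mk}}\,|t_m|\le O_P(1)\Big\|\sum_{i\ne k}t_iE_{mk}^Hh_i\Big\|\le O_P(1)\big(\|E_{mk}^HF_{A_0}t\|+\|t\|\big),
\]
which is \eqref{t4}.

\subsection{Proof of Lemma \ref{l:rigid}}\label{a:rigid}

Let $U=T^{-H}$. Both $T$ and $U$ have norm at most $4$. By \eqref{t1}, their singular values are within $O(C^{-1/2}+M^{-1})$ of one, so
\begin{equation}\label{e:TU}
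\|T-U\|=O(C^{-1/2}+M^{-1}).
\end{equation}
Apply \eqref{t4} for $A_0$ with $t=Te_k$, followed by \eqref{t3} for $A$. Then exchange the roles of $A_0$ and $A$. For $m\ne k$ this gives
\begin{equation}\label{e:leak}
\theta_{mk}\big(|T_{mk}|^2+|U_{km}|^2\big)=O(1).
\end{equation}
By \eqref{e:dom}, for all $m$ and $k$,
\begin{equation}\label{e:order}
|T_{mk}|^2\tilde B_m\preceq O(1)\tilde B_k,\qquad |U_{km}|^2\tilde B_m\preceq O(1)\tilde B_k .
\end{equation}

Fix $\Psi\in\mathcal V$, and write $\Phi_{A_0}(\Psi)=\Lambda+\Upsilon^0$ and $\Phi_A(\Psi)=\Lambda+\Upsilon$. The identity $U\Phi_A=\Phi_{A_0}T$ reads $\Lambda T-U\Lambda=U\Upsilon-\Upsilon^0T$. With $\Delta=T_{kl}R_k-U_{kl}R_l$, its $(k,l)$ entry and \eqref{t2} give
\[
|\tr\Psi\Delta|\le\kappa_0\sum_m\Big(|U_{km}|\,\|B_m^{1/2}\Psi B_l^{1/2}\|_F+|T_{ml}|\,\|B_k^{1/2}\Psi B_m^{1/2}\|_F\Big).
\]
The rows and columns of $\Psi$ lie in the range of $O$. So, by \eqref{e:order}, the right side is $O(\|B_k^{1/2}\Psi B_l^{1/2}\|_F)$. Choosing $\Psi=O\tilde B_k^{-1}(O^H\Delta^HO)\tilde B_l^{-1}O^H$ yields
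\[
\|\tilde\Omega_{kl}(T_{kl}^*,U_{kl}^*)\|_F=O(1).
\]
Since $\tr(\tilde B_k^{-1}\tilde R_k\tilde B_l^{-1}\tilde R_l)\ge0$, replacing the two coefficients by their moduli $t=|T_{kl}|$ and $u=|U_{kl}|$ cannot increase this norm.

We now remove the term $M^{-1}$ from \eqref{e:TU}. If $\max(t,u)\le M^{-1/2}$, set $t_{kl}=u_{kl}=0$. Otherwise suppose $u\ge t$; the other case is symmetric. Then $\theta_{lk}=O(M)$ by \eqref{e:leak}, and \eqref{e:dom} gives $\|\tilde\Omega_{kl}(0,1)\|_F^2\le M\theta_{lk}=O(M^2)$. Lowering $u$ by $O(1/M)$ thus changes $\tilde\Omega_{kl}(t,u)$ by $O(1)$ in Frobenius norm. By \eqref{e:TU}, such a change suffices to obtain $|t-u|=O(C^{-1/2})$. This proves \eqref{e:tu}.

Let $\Omega=\Omega_{kl}(t_{kl},u_{kl})$. Since $R_kB_k^{-1}R_k\preceq R_k$, we have $\varsigma_{n-1}(\Omega_{kl}(1,0))^2\le\theta_{kl}$. Similarly $\varsigma_{n-1}(\Omega_{kl}(0,1))^2\le\theta_{lk}$. Weyl's inequality and \eqref{e:tu} give $\varsigma_{2n-3}(\Omega)=O(1)$. With \eqref{e:comp},
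\[
\|\Omega\|_{(2n-4)}^2\le2q\,\varsigma_{2n-3}(\Omega)^2+\|\Omega\|_{(2q)}^2=O(1).
\]
Also $C(t_{kl}-u_{kl})^2=O(1)$. By homogeneity in \eqref{e:D}, $(t_{kl}+u_{kl})^2(1+D_{kl}^{(2n-4)})=O(1)$, which gives \eqref{e:off}.

\subsection{Proof of Theorem \ref{th:low}}\label{a:low}

We use the two-point inequality. Suppose that $(g,Y,W)$ and $(g',Y,W)$ are defined on one probability space and that their laws are within total variation $\delta$. Then every estimator satisfies
\begin{equation}\label{e:two}
2\,\Pb(\|\hat h-g\|<s)\le1+\delta+\Pb(\|g-g'\|<2s).
\end{equation}
Indeed, the events $\{\|\hat h-g\|<s\}$ and $\{\|\hat h-g'\|<s\}$ have probabilities within $\delta$, and together they imply $\|g-g'\|<2s$.

\begin{lemma}\label{l:tv}
Let the symbol law be arbitrary, and let $T$ be deterministic and invertible with $TS=S$. Put $g=h^\circ$ and $g'=\Pi WX^\dagger Te_j$. Let $N''$ be an independent $M\times n$ matrix with i.i.d.\ $\CN(0,\eps/2)$ entries. Then \eqref{e:two} holds with
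\[
\delta=\TV(T^{-1}X,X)+\TV(HT+N'',H+N'')+o(1).
\]
\end{lemma}
\begin{proof}
Put $X'=T^{-1}X$. When $X$ has full rank, $g'$ is the same function of $(X',W)$ as $g$ is of $(X,W)$. So it suffices to compare $(X',Y,W)$ with $(X,Y,W)$. Given $X'=x$, we have $[Y\ W]=HT[S\ x]+[N\ Z]$. Given $X=x$, the same holds with $T=I$.

With probability $1-o(1)$, $\|[S\ X]\|^2\le2C$. For such $x$, the noise is distributed as $N''[S\ x]$ plus an independent Gaussian matrix. The two conditional laws are then the images of $HT+N''$ and $H+N''$ under one random map, which cannot increase total variation.
\end{proof}

It suffices to show $\Pb(\|\hat h-h_j\|^2\ge cM\omega)\ge1/3$, where $\omega$ is the largest term of $\nu+\rho^{(0)}$, because $\Pb(\|h_j\|^2>12\zeta M)\le1/12$. The term $\nu$ is covered by Lemma~\ref{l:oracle}.

For the term $1/M$, note that $(e^{i\varphi}H,W)$ and $(H,W)$ have the same law, by circular symmetry of $H$ and $X$. The conditional laws of $Y$ differ by a mean shift, whose average Kullback--Leibler divergence is at most $\varphi^2\E\|HS\|_F^2/\sigma^2=O(\varphi^2M)$. Take $\varphi^2=c_0/M$ with $c_0$ small, $g=h_j$ and $g'=e^{i\varphi}h_j$. Pinsker's inequality, Lemma~\ref{l:gauss}(a) and \eqref{e:two} give the claim.

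Now let $l\sim j$ and $D=D_{jl}^{(0)}$. In view of the first two cases, we may assume $1/(1+D)\ge c_2(\nu+1/M)$ for a large constant $c_2\ge1$. In particular $D\le M$. Let $(a,b)$ attain the minimum in \eqref{e:D}, and put $\Delta=bR_j-aR_l$, $\Omega=\Omega_{jl}(b,a)$ and $d=\|\Omega\|_F$. Choose $z\in\mathbb C$ with $|1+z|=1$ and $|z|^2=c_0/(1+D)$. Let $T$ be the identity outside the coordinates $(j,l)$, where it equals
\[
\begin{pmatrix}1+zb&-zb\\-za&1+za\end{pmatrix}.
\]
Its rows sum to one, so $TS=S$, and its determinant is $1+z$.

Use $z+z^*=-|z|^2$ and $a+b=1$. Passing from $H$ to $HT$ changes the joint covariance of columns $j$ and $l$ by the blocks
\begin{equation}\label{e:blocks}
(j,j):\ -a|z|^2\Delta,\qquad (l,l):\ b|z|^2\Delta,\qquad (j,l):\ -z^*(1+bz)\Delta .
\end{equation}
The same computation with $R_j=R_l=1$ gives $\|T^HT-I\|_F=O(|z|\,|a-b|)$. By Lemma~\ref{l:gauss}(c),
\[
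\TV(T^{-1}X,X)=O(\sqrt C\,|z|\,|a-b|)=O(\sqrt{c_0}).
\]

Let $\chi=\|B_j^{-1/2}B_l^{1/2}\|$. Then $\|B_j^{-1/2}\Delta B_j^{-1/2}\|_F\le d\chi$. From $aB_l\preceq B_j-\Delta$ we get $a\chi^2\le1+d\chi$, and so $a\chi\le1+d$. After normalization by $B_j$, the $(j,j)$ block of \eqref{e:blocks} therefore has Frobenius norm at most $|z|^2d(1+d)\le2c_0$. The $(l,l)$ block is symmetric. The normalized $(j,l)$ block has norm at most $|z|d\le\sqrt{c_0}$. Since $R_k+\eps I/2\succeq B_k/2$, Lemmas~\ref{l:gauss}(c) and \ref{l:tv} give $\delta\le0.1$ for small $c_0$ and large $M$.

Given $X$ and $Z$, the vector $g'-g$ is Gaussian, and its covariance has trace $|z|^2\tr\Pi^2(b^2R_j+a^2R_l)$. We have $\Pi^2\succeq I-2\eps B_j^{-1}$ and $\tr B_j^{-1}R_j\le M$. Furthermore,
\[
a\eps\tr B_j^{-1}R_l\le\eps M+\eps\,|\tr(B_j^{-1/2}\Omega B_l^{1/2})|\le\eps M+d\sqrt{\eps\tr B_l}=o(M).
\]
So the trace is at least $|z|^2M/(3\zeta)$ for large $M$. By Lemma~\ref{l:gauss}(a), there is $c_1>0$, independent of $c_2$, such that $s^2=c_1M/(1+D)$ satisfies $\Pb(\|g-g'\|<2s)\le0.1$. Then \eqref{e:two} gives $\Pb(\|\hat h-g\|\ge s)\ge0.4$. For large $c_2$, Lemma~\ref{l:oracle} gives $\Pb(\|g-h_j\|>s/2)\le0.05$. Hence $\Pb(\|\hat h-h_j\|\ge s/2)\ge1/3$.

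\subsection{Proof of Proposition \ref{pr:ex}}\label{a:ex}

(a) The matrix $\Omega_{1l}(b,a)$ has $L-2$ singular values equal to $a/\sqrt{\eps(1+\eps)}$. So $D_{1l}^{(L-3)}$ is at least a constant times $C$.

Let $w\in\mathbb C^L$ be a unit vector annihilated by the all-ones row and by the first $L-2$ rows of $H$. Almost surely $w$ is unique up to phase and $w_1\ne0$, and the law of $|w_1|$ does not depend on $M$. The reflection $T=I-2ww^H$ fixes those rows and satisfies $TS=S$. Given those rows, the other rows of $H$ are standard Gaussian. Hence $(HT,TX)$ has the same law as $(H,X)$, and it produces the same $Y$ and $W$. Since $\|HTe_1-h_1\|^2=4|w_1|^2M(1+o_P(1))$, inequality \eqref{e:two} with $\delta=0$ rules out decontamination.

(b) If $R_3=R_2$, the second antenna carries only noise, and (a) applies. Otherwise, let $v_1,v_2$ be the first two rows of $W$. Up to errors $o_P(\sqrt M)$,
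\[
Wv_1^H/C=H_{12}^*h_2,\qquad Wv_2^H/C=H_{23}^*h_3,\qquad WW^HYs^*/(\tau CM)=h_1+h_2+h_3 .
\]
The scalars $H_{12}$ and $H_{23}$ are $\CN(0,1)$, and $H^HH/M\to I$. Projecting the third vector off the first two leaves $h_1+o_P(\sqrt M)$.

\subsection{Proof of Theorem \ref{th:multi}}\label{a:multi}

(a) By \eqref{e:final}, it suffices to show $Te_j\to e_j$ in probability. For $m\sim j$, \eqref{e:off} gives $T_{mj}\to0$ and $T_{jm}\to0$. Then $T_{jj}\to1$ by \eqref{e:pilot}.

Let $m$ use another pilot, and let $l\sim j$. Abbreviate $\tilde\Omega_{mi}=\tilde\Omega_{mi}(t_{mi},u_{mi})$ for $i=j,l$. The terms in $\tilde R_m$ cancel in the identity
\[
\tilde\Omega_{jl}(t_{ml}u_{mj},\,t_{mj}u_{ml})=t_{mj}\tilde B_j^{-1/2}\tilde B_m^{1/2}\,\tilde\Omega_{ml}-\tilde\Omega_{mj}^H\,t_{ml}\tilde B_m^{1/2}\tilde B_l^{-1/2}.
\]
By \eqref{e:dom} and \eqref{e:tu}, the right side has Frobenius norm $O_P(1)$, and the two coefficients on the left differ by $O_P(C^{-1/2})$. With \eqref{e:comp}, this gives $(t_{ml}u_{mj})^2D_{jl}^{(2n^3)}=O_P(1)$. Hence $T_{ml}T_{mj}\to0$. Multiplying row $m$ of \eqref{e:pilot} by $T_{mj}$ now gives $T_{mj}^2\to0$.

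(b) A projection of bounded codimension preserves C0 and C2, and changes $h_j$ by $o_P(\sqrt M)$. Sufficiency follows from \eqref{e:comp} and (a). Conversely, suppose $D_{jl}^{(r)}$ is bounded along a subsequence. At the minimizer write $\Omega_{jl}=\Omega_1+\Omega_2$, with $\Omega_1$ of rank at most $r$ and $\|\Omega_2\|_F=O(1)$. Project onto the null space of $\Omega_1B_l^{1/2}$. Then $\Omega_1Q_l=0$, so the projected system has bounded $D_{jl}^{(0)}$. Theorem~\ref{th:low} applies to it.

\subsection{Proof of Theorem \ref{th:finite}}\label{a:finite}

\emph{Necessity.} Suppose $J_{jl}$ is bounded along a subsequence, for some $l\sim j$. Apply Lemma~\ref{l:tv} to the permutation $T$ that exchanges $j$ and $l$. Then $T^{-1}X$ has the law of $X$. The Kullback--Leibler divergence between $HT+N''$ and $H+N''$ is $J_{jl}$ computed with $\eps/2$, which is at most $4J_{jl}$. The inequality $1-\TV\ge\frac12e^{-\rm KL}$ \cite[Lemma~2.6]{tsybakov} gives $\delta\le1-c$ for some $c>0$.

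Given $X$ and $Z$, the covariance of $g'-g$ has trace at least $\tr\Pi^2R_j\ge M/\zeta-2\eps M$. So $\Pb(\|g-g'\|<2s)\le c/2$ when $s$ is a small multiple of $\sqrt M$. By \eqref{e:two}, $\Pb(\|\hat h-g\|\ge s)\ge c/4$. Since $g-h_j=o_P(\sqrt M)$, the error does not vanish.

\emph{Sufficiency.} Let $\mathcal X$ be the support of the symbol law, so that $|\mathcal X|\ge2$. Steps 1--3 treat $C\le M^2$, and Step~4 treats $C>M^2$. By Lemma~\ref{l:gauss}(a),
\begin{equation}\label{e:fixed}
M/\|Hv\|^2=O_P(1)\quad\text{for every fixed }v\ne0 .
\end{equation}

\emph{Step 1: clustering.} Let $w_t$ and $x_t$ be the columns of $W$ and $X$. Gaussian tail bounds and a union bound give, uniformly over $t\ne t'$,
\[
\|w_t-w_{t'}\|^2=2\sigma^2M+\|H(x_t-x_{t'})\|^2+O_P(\sqrt{M\log M}).
\]
By \eqref{e:fixed}, the threshold $2\sigma^2M+M^{3/4}$ groups the slots by the value of $x_t$ with probability tending to one. Each point of $\mathcal X^n$ occurs a number of times of order $C$. So the cluster means form a matrix $\bar W=H\mathsf X+o_P(\sqrt M)$, where the columns of $\mathsf X$ list $\mathcal X^n$ in an unknown order.

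\emph{Step 2: assigning symbols.} For each ordering $\mathsf X'$ of $\mathcal X^n$, put $H'=\bar W\mathsf X'^\dagger$. Choose the ordering that minimizes
\[
\|\bar W-H'\mathsf X'\|_F^2+\big|\,\|Y-H'S\|_F^2-\tau\sigma^2M\big| .
\]
With $T=\mathsf X\mathsf X'^\dagger$, this score equals
\[
\|H(\mathsf X-T\mathsf X')\|_F^2+\|H(I-T)S\|_F^2+o_P(M).
\]
It is $o_P(M)$ for the true ordering, and there are finitely many pairs $(\mathsf X,\mathsf X')$. By \eqref{e:fixed}, with probability tending to one the minimizer satisfies $T\mathsf X'=\mathsf X$ and $TS=S$.

Thus $T$ permutes $\mathcal X^n$ and is invertible. A row of $T$ with two nonzero entries would take at least $2|\mathcal X|-1>|\mathcal X|$ values on $\mathcal X^n$, which is impossible. So each row has one nonzero entry. By $TS=S$, this entry equals one and links users with the same pilot. We have therefore recovered $X$, and hence $F=WX^\dagger$, up to a permutation within pilot groups.

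\emph{Step 3: labelling.} Given $X$, the rows of $F-H$ are independent Gaussian with covariance $\sigma^2(XX^H)^{-1}=\eps(I+o_P(1))$. Add independent Gaussian rows with covariance $2\eps I-\sigma^2(XX^H)^{-1}$. This operation commutes in law with the unknown permutation. Before permutation, the resulting columns have the laws $\CN(0,R_k+2\eps I)$; call their densities $f_k$.

Let $\mu_i$ be the eigenvalues of $(R_j+2\eps I)^{-1}(R_l+2\eps I)$. The sum $\sum_i(\mu_i+\mu_i^{-1}-2)$ is $J_{jl}$ computed with $2\eps$, which is at least $J_{jl}/4$. Hence
\[
\int\sqrt{f_jf_l}=\prod_i\Big(1+\frac{\mu_i+\mu_i^{-1}-2}{4}\Big)^{-1/2}\le\Big(1+\frac{J_{jl}}{16}\Big)^{-1/2}\to0 .
\]
This integral bounds both error probabilities of the likelihood ratio test. So, with probability tending to one, the column of user $j$ is the only one in its pilot group at which $f_j>\max_{l\sim j}f_l$. Output $\Pi$ times the corresponding column of $F$. This equals $h^\circ$, and Lemma~\ref{l:oracle} applies.

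\emph{Step 4: long blocks.} When $C>M^2$, detection errors may occur, and we remove the bias they cause. Apply Steps 1 and 2 to the first $M$ slots. Least squares then gives $\tilde H=HT+O_P(1)$, with $T$ a permutation within pilot groups. Condition on $H$, $Y$ and these slots, and relabel the users so that $T=I$. This does not change the law of the remaining symbols. From now on $W,X,Z$ refer to the remaining $C'=C-M$ slots.

Let $\phi(w)$ minimize $\|w-\tilde Hx\|$ over $x\in\mathcal X^n$, and let $\mathcal B=\{H':\|H'-\tilde H\|_F\le\log M\}$. With probability tending to one, $\|H-\tilde H\|_F\le\frac12\log M$, $\|\tilde H\|\le M$, and the points $\tilde Hx$ are at least $M^{1/3}$ apart. For $H'\in\mathcal B$, a random symbol vector $x$ and $w=H'x+z$, we then have $\Pb(\phi(w)\ne x)\le e^{-\sqrt M}$ for large $M$. Define
\[
\xi=(w-H'\phi(w))\phi(w)^H-(w-H'x)x^H,\qquad \psi(H')=\E\,\xi .
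\]
The function $\psi$ is known to the receiver.

Both $\xi$ and its derivative in $H'$ at fixed $(w,x)$ vanish unless $\phi(w)\ne x$. Their moments, and those of the logarithmic derivative of the Gaussian density of $w$, are polynomial in $M$. Differentiating under the integral and using Cauchy--Schwarz, we find for large $M$ that $\E\|\xi\|_F^2\le M^{-20}$ and that $\psi$ is $M^{-10}$-Lipschitz on $\mathcal B$.

Let $\hat X$ hold the detected symbols, and put $\hat\Sigma=\hat X\hat X^H/C'=XX^H/C'+O_P(M^{-10})$. Consider the map
\[
\mathcal M(H')=\big(W\hat X^H/C'-\psi(H')\big)\hat\Sigma^{-1}.
\]
At $H'=H$, the variables $\xi_t$ of the different slots are i.i.d.\ with mean $\psi(H)$. Therefore
\[
\mathcal M(H)-H=\Big(\frac{ZX^H}{C'}+\frac1{C'}\sum_t\xi_t-\psi(H)\Big)\hat\Sigma^{-1}=ZX^\dagger+O_P(M^{-9}\sqrt\eps).
\]
Here $ZX^\dagger=O_P(\sqrt{M\eps})=o_P(1)$. So, with probability tending to one, $\mathcal M$ maps $\mathcal B$ into itself and is a contraction with constant $2M^{-10}$. Its fixed point satisfies $\hat F=WX^\dagger+O_P(M^{-9}\sqrt\eps)$.

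Run Step~3 with $\hat F$ and $\hat X$. The covariance of the added noise is $\succeq\eps I/2$ and is altered by a relative amount $O_P(M^{-10})$. The mean is altered by $o_P(\sqrt\eps)$. By Lemma~\ref{l:gauss}(c) and Pinsker's inequality, the law of the tested matrix changes by $o(1)$ in total variation, so the labelling still succeeds. The output is within $o_P(\sqrt\eps)$ of the known-data estimate from $C'=(1-o(1))C$ slots. Since $\tr\Pi\ge1/2$ for large $M$, we have $\eps=O(M\nu)$, and Lemma~\ref{l:oracle} completes the proof.

\subsection{Proof of Corollary \ref{c:ula}}\label{a:ula}

If $R_l=R_j$ for some $l\sim j$, then $J_{jl}=0$, and Theorem~\ref{th:finite} rules out decontamination.

For the converse, $R_k$ is a Toeplitz matrix whose entries are the Fourier coefficients of an integrable function. Since $d\le\lambda/2$, this function determines $\beta_k^2p_k$. By the Riemann--Lebesgue lemma, the absolute row sums of $R_k$ are $o(M)$. So $\|R_k\|=o(M)$, and C2 holds.

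Suppose $D_{jl}^{(r)}$ is bounded along a subsequence. Then the minimizer satisfies $a-b\to0$, and
\[
bR_j-aR_l=\Delta_1+B_j^{1/2}\Omega_2B_l^{1/2},\qquad \operatorname{rank}\Delta_1\le r,\qquad \|\Omega_2\|_F=O(1).
\]
The last term has nuclear norm at most $\|B_j\|^{1/2}\|\Omega_2\|_F(\tr B_l)^{1/2}=o(M)$. Hence $\|\Delta_1\|=o(M)$, and $\Delta_1$ also has nuclear norm $o(M)$. The same then holds for $R_j-R_l$. The sum along any fixed diagonal is bounded by the nuclear norm, so all Fourier coefficients agree and $\beta_j^2p_j=\beta_l^2p_l$ almost everywhere. If no $l\sim j$ has this property, Theorem~\ref{th:multi}(a) applies.

\end{document}
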